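# Low-frequency scattering and emission of water waves on subcritical flows with wave drag

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the low-frequency scattering coefficients of surface waves on a subcritical flow over an obstacle. We use the Euler equations with the full dispersion relation, and we keep the stationary undulation that the obstacle generates. The law $|\beta_\omega|^2\simeq\omega/\omega_b$ of Michel and Parentani is derived for waveless flows, and $\omega_b$ is shown to be fixed by a second derivative of the wave drag. When the drag does not vanish, which is the generic case, the law fails. The coefficients then have finite limits, which we obtain without expanding in the obstacle height or the undulation amplitude. Moreover, the flow emits long waves upstream with an occupation number $T/\omega$, although it has no horizon. For weak obstacles, $T$ is the drag times an explicit function of the asymptotic stream. In the near-critical limit, the scattering on a short obstacle is also solved at finite frequency.

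## I. Introduction

Long waves on a moving fluid propagate like a scalar field in a curved space-time [1]. A flow that crosses the wave speed should therefore amplify them as a black hole does [2]. Surface waves in a flume [3] have been used to look for this effect [4–6]. A long wave is sent against the current and converted into two short waves of opposite norms, with amplitudes $\alpha_\omega$ and $\beta_\omega$. In Vancouver [5], the ratio $R_\omega=|\beta_\omega/\alpha_\omega|^2$ followed a Boltzmann law, although the flow was apparently subcritical.

Michel and Parentani [7] studied such flows numerically, with a quartic dispersion relation. Denoting by $\tilde A_\omega$ and $A_\omega$ the transmission and reflection amplitudes of the long wave, they found for $\omega\to0$

$$|\alpha_\omega|^2\simeq|\beta_\omega|^2\simeq\omega/\omega_b,\qquad |A_\omega|^2+|\tilde A_\omega|^2\to1,\qquad \ln R_\omega\propto-\omega. \tag{1}$$

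They concluded that the low-frequency temperature vanishes. The same suppression was later found for the long waves emitted upstream [8]. The first relation in Eq. (1) has since been obtained analytically, for weak dispersion, by Coutant and Weinfurtner [9] and by Belgiorno, Cacciatori and Viganò [10].

These works take the flow to be uniform far downstream. In an ideal fluid this requires fine tuning, because an obstacle that feels a drag is followed by an infinite stationary wave train, the undulation. A damped undulation was included in Ref. [7] and had little effect. For transcritical flows, Busch, Michel and Parentani [11] showed that the limit of a long undulation is singular. The closest work to ours is Ref. [12]. It gives the Bloch modes of a weak undulation, relates them to variations of the nonlinear solutions, and shows that a long undulation behind a white hole horizon yields a temperature quadratic in its amplitude. It discusses subcritical flows briefly, and leaves open their coefficients at $\omega\ne0$ and the limit of these as $\omega\to0$.

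Our objective is to obtain this limit from the full Euler equations. We shall see that Eq. (1) holds for waveless flows, and that all three relations fail in general. For a weak obstacle with drag $D$, they are replaced by

$$|\alpha_0|^2\simeq|\beta_0|^2\simeq\frac{\Theta}{\omega_*},\qquad n^{\leftarrow}_\omega\simeq\frac{\Theta}{\omega},\qquad \Theta=\frac{kD}{2hc}\left(\frac{c+c_g-v/2}{c-c_g}\right)^2 . \tag{2}$$

Here $n^\leftarrow_\omega$ is the occupation number of the long waves spontaneously emitted upstream. The stream has depth $h$ and velocity $v$, and $c=\sqrt{gh}$. The undulation has wave number $k$ and group velocity $c_g$ relative to the fluid. The frequency $\omega_*$, given in Eq. (24), is linear in its amplitude.

We use the invariants of Benjamin and Lighthill [13] and Whitham's modulation theory [14]. The link between that theory and low-frequency Bloch modes is known in other settings [15]. What we add is the matching of these modes across the obstacle, and the resulting $S$-matrix.

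The scope of the results should be stated. Viscosity, vorticity and surface tension are neglected. The existence of the steady flow is assumed, and its dynamical stability is not studied. We also need nondegeneracy conditions, which are verified for weak obstacles. Finally, $\alpha_0$ and $\beta_0$ are defined only if the undulation is modulationally stable, which at small amplitude means $v/c\gtrsim0.80$. The results for $\tilde A_0$ and $n^\leftarrow_\omega$ do not need this restriction.

Section II presents the flows and their modes, Sec. III derives the scattering coefficients, and Sec. IV concludes. Appendix A proves the analyticity in $\omega$ that we use. Appendix B solves the near-critical problem, which provides an independent check of Eq. (2).

## II. Settings and low-frequency modes

### A. Wave equation and conserved current

The fluid has unit density and fills $y_b(x)<y<\eta(x,t)$. The bottom $y_b$ is smooth and vanishes outside a bounded interval. The velocity potential $\Phi$ is harmonic, and the pressure $p=-\Phi_t-|\nabla\Phi|^2/2-gy$ vanishes on the surface. The flux $J=\int\Phi_x\,dy$ and the flow force $S=\int(p+\Phi_x^2)\,dy$ obey

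$$\eta_t+J_x=0,\qquad J_t+S_x=-p|_{y=y_b}\,y_b' . \tag{3}$$

In a steady flow, $\Phi_t=-B$, where $B$ is the Bernoulli constant.

A perturbation of a steady flow is a pair $\psi=(\phi,\zeta)=(\delta\Phi,\delta\eta)$, where $\phi$ is harmonic and has no normal derivative on the bottom. Let $f$, $u$ and $G$ be the values of $\phi$, $\Phi_x$ and $-p_y$ on the unperturbed surface. The linearized surface conditions are

$$\zeta_t+(u\zeta)_x=\phi_y-\eta'\phi_x,\qquad f_t+uf_x+G\zeta=0 . \tag{4}$$

For two solutions, Green's identity and Eq. (4) give $\partial_t(f_1\zeta_2-f_2\zeta_1)+\partial_x\mathcal W=0$, with

$$\mathcal W(\psi_1,\psi_2)=\int(\phi_1\partial_x\phi_2-\phi_2\partial_x\phi_1)\,dy+u\,(f_1\zeta_2-f_2\zeta_1). \tag{5}$$

The norm density is $2\,\mathrm{Im}(f^*\zeta)$. For a solution proportional to $e^{-i\omega t}$ with $\omega$ real, the norm current $\mathcal J=-i\mathcal W(\psi^*,\psi)$ is independent of $x$. Modes are normalized by $|\mathcal J|=1$.

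Over a flat bottom, two static solutions follow from symmetries: the shift of the potential $e_\phi=(1,0)$ and the translation $e_\xi=-(\Phi_x,\eta')$. The local variations of $J$ and $S$ are

$$\delta J_{\rm loc}=\int\phi_x\,dy+u\zeta,\qquad \delta S_{\rm loc}=\int(-\phi_t+\Phi_x\phi_x-\Phi_y\phi_y)\,dy+u^2\zeta .$$

Using $\Phi_{xx}=-\Phi_{yy}$, integrating by parts in $y$, and using $\Phi_y=u\eta'$ on the surface, one finds

$$\mathcal W(e_\phi,\psi)=\delta J_{\rm loc},\qquad \mathcal W(e_\xi,\psi)=-\delta S_{\rm loc}-\int\phi_t\,dy . \tag{6}$$

In particular, $\mathcal W(e_\phi,e_\xi)=0$.

### B. Waveless and undulating flows

A uniform stream has $J=hv$, $B=v^2/2+gh$ and $S_0=hv^2+gh^2/2$, so that $dS_0=v\,dJ+h\,dB$. We take $0<v<c$. The stream then carries stationary waves whose wave number $k>0$ solves

$$vk=\Omega(k)\equiv\sqrt{gk\tanh kh}.$$

Their group velocity in the laboratory is $V=v-c_g>0$, where $c_g=\Omega'(k)$. They therefore appear downstream of the obstacle.

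By Eq. (3), the downstream flow force is $S_0-D$, where the drag $D$ is the horizontal force on the obstacle. For an undulation of small amplitude $a$ [16],

$$D=\frac{gV}{2v}\,a^2+O(a^4). \tag{7}$$

We make three assumptions.

**(H1)** The steady flow is smooth, with $u$ and $G$ positive and bounded away from zero. It tends exponentially to a uniform stream upstream. Downstream it tends exponentially either to the same stream or to a periodic wave. It belongs to a smooth family of such flows labeled by $(J,B)$. The complex amplitude of the downstream wave is smooth in $(J,B)$, and the exponential convergence also holds for derivatives. This family defines $D(J,B)$.

**(H2)** The static linearized problem is uniquely solvable when the response is required to decay upstream.

**(H3)** If there is an undulation, the neighboring periodic waves are smoothly labeled by $(J,B,S)$. Its static perturbations of subexponential growth are spanned by $e_\phi$, $e_\xi$, and the derivatives of the wave with respect to $J$ and $S$.

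Appendix A makes (H2) precise and verifies (H2) and (H3) for weak obstacles. It also proves the following. For small $\omega$, the slowly growing solutions of the upstream and downstream limiting problems form four-dimensional spaces $E_-(\omega)$ and $E_+(\omega)$, with bases analytic in $\omega$. Each element of $E_-$ extends to a unique global solution, which tends to an element of $E_+$. This extension is analytic in $\omega$.

### C. Scattered modes

#### 1. Uniform stream

Two of the four modes are short. At $\omega=0$ they are $\zeta=Ze^{\pm ikx}$. Their norm density is $\mp2g|Z|^2/(vk)$, and their current is

$$\mathcal J=\mp\frac{2gV}{vk}|Z|^2 . \tag{8}$$

The other two modes are long, with speeds $v\pm c$. For $\omega\to0$ they are locally variations of the stream, with $\delta J=\pm(c/g)\delta B$. Since $\delta B=i\omega\phi$, their potential has a pole at $\omega=0$ when $\delta B$ is held fixed. Equation (6) gives $\omega\mathcal J\to2\,\mathrm{Re}(\delta B^*\delta J)$. The normalized left-moving mode thus has $(\delta J,\delta B)=\omega^{1/2}\ell$, where

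$$\ell=(\ell_J,\ell_B)=\left(\sqrt{\frac{c}{2g}},\,-\sqrt{\frac{g}{2c}}\right),\qquad \partial_\ell\equiv\ell_J\partial_J+\ell_B\partial_B . \tag{9}$$

In repeated derivatives, $\ell$ is kept constant.

#### 2. Undulation

Let $\lambda$ be the period of the wave, $\mathcal M=\int_0^\lambda\eta\,dx$ its mass per period, and $\Gamma$ the increase of $\Phi$ over a period. These are functions of $(J,B,S)$. A Galilean boost with velocity $U$ gives a fourth parameter:

$$\Phi(x-Ut,y,t)+Ux-U^2t/2,\qquad \eta(x-Ut).$$

The derivative of this family at $U=0$, in the direction $X=(\delta J,\delta B,\delta S,\delta U)$, is a solution of the linearized equations of the form

$$\psi_X+t\,(-\delta B\,e_\phi+\delta U\,e_\xi). \tag{10}$$

The boosted wave has flux $J+U\eta$ and flow force $S+2UJ+U^2\eta$. The solution (10) therefore has

$$\delta J_{\rm loc}=\delta J+\eta\,\delta U,\qquad \delta S_{\rm loc}=\delta S+2J\,\delta U. \tag{11}$$

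We call a meromorphic family $\psi_\omega\in E_+(\omega)$ *soft* if

$$\psi_\omega=\frac{i}{\omega}\,(-\delta B\,e_\phi+\delta U\,e_\xi)+\psi^{(0)}+O(\omega) \tag{12}$$

for some constants $\delta B$ and $\delta U$. The term of order $\omega^0$ in $e^{-i\omega t}\psi_\omega$ solves the linearized equations and has the same time dependence as (10). By (H3), it equals (10) for a unique $X$, up to multiples of $e_\phi$ and $e_\xi$. We call $X$ the data of the family.

To build a basis, take four analytic families that reduce at $\omega=0$ to the four solutions of (H3), and divide the first two by $\omega$. Their data are linearly independent. Every soft family is a combination of these four with analytic coefficients.

The current of a soft family follows from Eqs. (6) and (11). Since $\phi_t=-\delta B-\Phi_x\delta U$ in (10),

$$\mathcal W(e_\phi,\psi^{(0)})=\delta J+\eta\,\delta U,\qquad \mathcal W(e_\xi,\psi^{(0)})=-\delta S-J\delta U+\eta\,\delta B .$$

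When Eq. (12) is inserted in $\mathcal J$, the double pole vanishes and the terms in $\eta$ cancel. One obtains $\omega\mathcal J\to\langle X^*,X\rangle$, where

$$\langle X,X'\rangle=\delta B\,\delta J'+\delta J\,\delta B'+\delta U\,\delta S'+\delta S\,\delta U'+2J\,\delta U\,\delta U' . \tag{13}$$

This form has signature $(2,2)$.

We now determine the Bloch modes. Let $\mathsf T$ be the translation by one period. Differentiating the periodicity conditions gives

$$(\mathsf T-1)\psi_X=(\delta\Gamma+\lambda\,\delta U)\,e_\phi+\delta\lambda\,e_\xi .$$

Hence $(\mathsf T-1)/(i\omega\lambda)$ maps soft families to soft families, and its matrix in the above basis is analytic. Let $N$ be its action on the data. Comparison with Eq. (12) gives

$$\lambda(NX)_B=\delta\Gamma+\lambda\,\delta U,\qquad \lambda(NX)_U=-\delta\lambda . \tag{14a}$$

For the other components, we linearize Eq. (3) and integrate from $x$ to $x+\lambda$. The pole of $\zeta$ integrates to zero. At first order in $\omega$, Eq. (11) gives

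$$\lambda\left[(NX)_J+\eta\,(NX)_U\right]=\delta\mathcal M-\eta\,\delta\lambda,$$

$$\lambda\left[(NX)_S+2J(NX)_U\right]=\lambda\,\delta J+\mathcal M\,\delta U .$$

Therefore

$$\lambda(NX)_J=\delta\mathcal M,\qquad \lambda(NX)_S=\lambda\,\delta J+\mathcal M\,\delta U+2J\,\delta\lambda . \tag{14b}$$

The system $\partial_xX+N\partial_tX=0$ expresses the conservation of mass, momentum, mean velocity and wave crests. It is Whitham's linearized modulation system [14]. Because $\mathsf T$ preserves $\mathcal W$, the matrix $N$ is symmetric for the form (13).

A simple eigenvalue $1/C_i$ of $N$, with eigenvector $r_i$, continues analytically to a Bloch mode of quasimomentum $\omega/C_i+O(\omega^2)$. If $C_i$ is real, we can take $r_i$ real with $\langle r_i,r_i\rangle=\pm1$. The mode then has a nonzero conserved current, so its quasimomentum is real. The normalized mode is $\omega^{1/2}$ times a soft family with data $r_i$, and its norm has the sign of $C_i\langle r_i,r_i\rangle$.

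All four downstream modes thus behave as long waves. This is the origin of the departure from Eq. (1).

## III. Low-frequency analysis and spectral properties

### A. Matching across the obstacle

Consider an upstream long wave with fixed $(\delta J,\delta B)$, and its global extension $\psi_\omega$. The family $\omega\psi_\omega$ is analytic, and at $\omega=0$ it tends upstream to $-i\delta B\,e_\phi$. Since $e_\phi$ is a global solution, (H2) implies that it equals $-i\delta B\,e_\phi$ everywhere. Downstream, $\delta B$ is therefore unchanged and $\delta U=0$.

Next, compare the term of order $\omega^0$ in $e^{-i\omega t}\psi_\omega$ with the derivative of the steady family of (H1) in the direction $(\delta J,\delta B)$. Both solve the linearized equations, and both have the time dependence $-t\,\delta B\,e_\phi$. Up to a constant potential, their difference is static and decays upstream. It vanishes by (H2).

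The low-frequency solution is thus the derivative of the nonlinear steady flow. For the left-moving mode, and when there is an undulation, its downstream data are

$$w=\big(\ell_J,\ \ell_B,\ \partial_\ell S_0-\partial_\ell D,\ 0\big),\qquad \langle w,w\rangle=-1 . \tag{15}$$

### B. Waveless flows

Suppose that $D=0$. The neighboring steady flows have an undulation $\mathrm{Re}(\mathsf a\,e^{ikx})+O(|\mathsf a|^2)$, where $\mathsf a(J,B)$ vanishes for the flow considered. Downstream, the derivative along $\ell$ is the same variation of the stream as upstream, plus $\mathrm{Re}(\partial_\ell\mathsf a\,e^{ikx})$.

It follows that $|\tilde A_0|=1$ and $A_0=0$, and that each short wave has $|Z|\simeq\omega^{1/2}|\partial_\ell\mathsf a|/2$. Equations (7) and (8) then give

$$|\alpha_\omega|^2,\ |\beta_\omega|^2=\frac{\omega}{\omega_b}+O(\omega^2),\qquad \frac1{\omega_b}=\frac{\partial_\ell^2D}{2k}. \tag{16}$$

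This is our first result. It holds for any height and slope of the obstacle compatible with (H1) and (H2), and it determines $\omega_b$ from steady flows alone.

Complex conjugation reverses $\omega$ and exchanges the two short waves. Hence $|\beta_\omega|^2=\omega Q(\omega)$ and $|\alpha_\omega|^2=\omega Q(-\omega)$ for a single analytic function $Q$. When $\omega_b$ is finite, $\ln R_\omega$ is therefore odd, and the first correction to a linear law is cubic.

An incoming short wave gives a family with no pole and with $\delta J=\delta B=0$. The normalized long waves it generates have amplitudes $O(\omega^{1/2})$. Thus $n^\leftarrow_\omega=O(\omega)$, as observed numerically in Ref. [8].

### C. Flows with an undulation

#### 1. Arbitrary amplitude

We need the undulation to be subcritical in the following sense.

**(H4)** The eigenvalues of $N$ are simple. Three have positive real parts. The fourth is negative, and its eigenvector can be normalized by $\langle r_{\rm in},r_{\rm in}\rangle=-1$. Moreover, $\langle r_{\rm in},w\rangle\ne0$.

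The mode $r_{\rm in}$ is incoming. The other three are outgoing, since they decay downstream when $\omega$ is positive imaginary. Suppose first that their speeds are real. By the signature of (13), one of them, $r_\beta$, has negative norm. The other two, $r_\alpha$ and the faster $r_A$, have positive norm. We define

$$p_i=\langle r_i,w\rangle,\qquad U_i=(r_i)_U .$$

*Stimulated scattering.* When a long wave is sent against the current, the only wave present upstream is the transmitted one. The solution is therefore proportional to that of Sec. III A, whose downstream data are

$$w=-p_{\rm in}r_{\rm in}+p_\alpha r_\alpha-p_\beta r_\beta+p_Ar_A .$$

The normalization factor $\omega^{1/2}$ is common to all five waves and drops out. Dividing by the incoming amplitude gives

$$|\tilde A_0|^2=\frac1{p_{\rm in}^2},\qquad |A_0|^2=\frac{p_A^2}{p_{\rm in}^2},\qquad |\alpha_0|^2=\frac{p_\alpha^2}{p_{\rm in}^2},\qquad |\beta_0|^2=\frac{p_\beta^2}{p_{\rm in}^2}. \tag{17}$$

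This is our second result. The obstacle enters only through $D$, which selects the wave train, and through $\partial_\ell D$. The identity $\langle w,w\rangle=-1$ is the unitarity relation $|\tilde A_0|^2+|A_0|^2+|\alpha_0|^2-|\beta_0|^2=1$.

Complex conjugation now maps each Bloch branch to itself. The squared coefficients, which are ratios of currents, are thus even in $\omega$, and the corrections to Eq. (17) are $O(\omega^2)$. When $p_\alpha p_\beta\neq0$, the slope of $\ln R_\omega$ vanishes at $\omega=0$, so there is no Boltzmann law.

*Spontaneous emission.* The only incoming mode of negative norm is the upstream short wave $e^{ikx}$. In the incoming vacuum, the occupation number of an outgoing positive-norm mode is the squared amplitude which this wave produces in it.

The global extension of the normalized short wave is analytic in $\omega$, so that $\delta B=\delta U=0$. Mass conservation gives $\delta J=0$. Its downstream data are thus $\sigma e_S$, where $e_S=(0,0,1,0)$ and, by Eq. (3),

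$$\sigma=-\int\delta p|_{y=y_b}\,y_b'\,dx . \tag{18}$$

This number cannot vanish. Otherwise the static solution would tend downstream to a combination of $e_\phi$ and $e_\xi$, which has $\mathcal J=0$, whereas $\mathcal J=-1$ upstream.

To obtain the scattering solution, we add the solution of Sec. III A with the coefficient that cancels $r_{\rm in}$. Since $\langle r_i,e_S\rangle=U_i$, the downstream data become

$$Y=\sigma\left(e_S-\frac{U_{\rm in}}{p_{\rm in}}\,w\right).$$

Expressed in normalized modes, all outgoing amplitudes carry a factor $\omega^{-1/2}$. The occupation numbers are therefore $T/\omega+O(1)$, with

$$T_\leftarrow=|\sigma|^2\frac{U_{\rm in}^2}{p_{\rm in}^2},\qquad T_i=|\sigma|^2\left(U_i-U_{\rm in}\frac{p_i}{p_{\rm in}}\right)^2,\quad i=\alpha,\beta,A. \tag{19}$$

For $i=\beta$, the source is the incoming short wave of positive norm, which at $\omega=0$ is the conjugate of the one just used. Evaluating $\langle Y^*,Y\rangle$ directly and in the basis $r_i$ gives

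$$T_\beta=T_\leftarrow+T_\alpha+T_A>0, \tag{20}$$

where the inequality is strict because $Y\ne0$. This is our third result. *Under (H1)–(H4), every flow with a modulationally stable undulation emits with a nonzero low-frequency temperature, with or without a horizon.* Temperatures are expressed as frequencies, as in Ref. [7].

If two of the speeds are complex, the corresponding modes grow or decay downstream and cannot be normalized, so $\alpha_\omega$ and $\beta_\omega$ are undefined at low frequency. The derivations of $\tilde A_0$ and $T_\leftarrow$ use only the projection on $r_{\rm in}$, and they remain valid.

#### 2. Small amplitude

We now evaluate these expressions for a small undulation, without yet assuming that the obstacle is small. We label the waves by $(J,B,D)$, and denote partial derivatives in these variables by subscripts. The quantities $h$ and $v$ refer to the uniform stream with the same $(J,B)$.

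The symmetry of $N$ on vectors with $\delta U=0$ states that $\mathcal M\,dB+\Gamma\,dJ-\lambda\,dS$ is closed. Calling it $dW$ and using $S=S_0-D$, we have

$$\lambda=W_D,\qquad \mathcal M=\lambda h+W_B,\qquad \Gamma=\lambda v+W_J .$$

These functions are smooth in $a^2$, hence in $D$, and we may take $W=(2\pi/k)D+O(D^2)$.

We introduce $j=\delta J+h\,\delta U$ and $b=\delta B+v\,\delta U$. We also define $H$ and $K$ by $j=vH+hK$ and $b=gH+vK$. Equations (13) and (14) become

$$\langle X,X'\rangle=jb'+bj'-\delta U\,\delta D'-\delta D\,\delta U', \tag{21}$$

$$(NX)_j=H+\frac{\delta W_B}{\lambda},\qquad (NX)_b=K+\frac{\delta W_J}{\lambda},$$

$$(NX)_U=-\frac{\delta\lambda}{\lambda},\qquad (NX)_D=\frac{v\,\delta W_B+h\,\delta W_J-W_B\,\delta U}{\lambda}.$$

The derivative with respect to $v$ at fixed $h$ and $D$ is $\partial_v=h\partial_J+v\partial_B$. At fixed $(j,b,\delta D)$, the coefficient of $\delta U$ in $(NX)_D$ is thus $-\partial_v^2W/\lambda$. At $D=0$, differentiating $vk=\Omega(k)$ gives $\partial_v\lambda=\lambda/V$ and $\partial_v^2\lambda=\lambda k|\Omega''|/V^3$. The eigenvalue equation $NX=X/C$ reads

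$$\begin{aligned}
j/C&=H+(\lambda_B/\lambda)\,\delta D+O(D)|X|,\\
b/C&=K+(\lambda_J/\lambda)\,\delta D+O(D)|X|,\\
(1/C-1/V)\,\delta U&=-(\lambda_Jj+\lambda_Bb+\lambda_D\delta D)/\lambda+O(D)|X|,\\
(1/C-1/V)\,\delta D&=-\frac{k|\Omega''|D}{V^3}\,[1+O(D)]\,\delta U+O(D)\,|(j,b,\delta D)| .
\end{aligned} \tag{22}$$

At $D=0$ the speeds are $v\pm c$ and the double root $V$. The latter splits into $V\pm s+O(D)$, where, as shown by Whitham [14],

$$s^2=\frac{gk^2a^2\,\Omega''}{2v}\left\{\frac{9\vartheta^4-10\vartheta^2+9}{8\vartheta^3}-\frac1{kh}\left[1+\frac{(2c_g-v/2)^2}{c^2-c_g^2}\right]\right\}, \tag{23}$$

with $\vartheta=\tanh kh$. One has $s^2>0$ for $kh<1.363$, that is for $v/c>0.802$, and $s^2<0$ beyond this threshold. We exclude the threshold itself. For real $s>0$ we define

$$\omega_*=\frac{2Vs}{|\Omega''|}. \tag{24}$$

The definitions of $H$ and $K$ imply $\ell_BH+\ell_JK=(\ell_Bj+\ell_Jb)/(v-c)$. The first two lines of Eq. (22) then give

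$$\left(\frac1C+\frac1{c-v}\right)(\ell_Bj+\ell_Jb)=-\delta D\,\partial_\ell\ln k+O(D)|X| . \tag{25}$$

Along $\ell$, one has $\delta h=-\sqrt{h/2c}\,/(c-v)$ and $\delta v=-c\,\delta h/h$. Using $h\,\partial_h\Omega=k(c_g-v/2)$ in the variation of $vk=\Omega$, we find

$$\gamma\equiv\frac{-\partial_\ell\ln k}{1/V+1/(c-v)}=\frac{c+c_g-v/2}{(c-c_g)\sqrt{2hc}} . \tag{26}$$

The incoming eigenvector has $(j,b)=\ell+O(D)$ and $\delta D=O(D)$. The third line of Eq. (22), together with Eq. (21), gives

$$U_{\rm in}=\gamma+O(D),\qquad p_{\rm in}=-1-\gamma\,\partial_\ell D+O(D). \tag{27}$$

By Eq. (7) and (H1), $\partial_\ell D=O(a)$. Hence (H4) holds for small $a$.

For the modes with $C\simeq V\pm s$ and real $s$, the last line of Eq. (22) gives $\delta U=\pm\omega_*\delta D/(2kD)$, with a relative error $O(a)$. By Eq. (21), the faster mode has negative norm, and both are normalized by $\delta D^2\simeq kD/\omega_*$. Equation (25) gives $\ell_Bj+\ell_Jb=[\gamma+O(a)]\,\delta D$. Since $p_i=\ell_Bj+\ell_Jb-\delta U\,\partial_\ell D$, we obtain

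$$\begin{aligned}
|\alpha_0|^2&=\frac{kD}{\omega_*}\left[\gamma+\frac{\omega_*\,\partial_\ell D}{2kD}+O(a)\right]^2,\\
|\beta_0|^2&=\frac{kD}{\omega_*}\left[\gamma-\frac{\omega_*\,\partial_\ell D}{2kD}+O(a)\right]^2,\\
|\tilde A_0|^2&=1-2\gamma\,\partial_\ell D+O(a^2),\qquad |A_0|^2=O(a^2).
\end{aligned} \tag{28}$$

Both $|\alpha_0|^2$ and $|\beta_0|^2$ are of *first* order in $a$. Near a waveless flow with finite $\omega_b$, the derivative $\partial_\ell D$ takes both signs. On one side of such a flow, the transmitted long wave is therefore amplified at zero frequency.

#### 3. Weak obstacles

Let $y_b=O(\epsilon)$, with a Fourier transform $\hat y_b(k)\neq0$. The local Froude number is $v/c+O(\epsilon)$, so there is no horizon. Linear theory gives the undulation amplitude $a=vk|\hat y_b(k)|/(V\cosh kh)$ [16].

To leading order, the pressure in Eq. (18) is that of the incident plane wave, $\delta p=gZe^{ikx}/\cosh kh$. Thus $|\sigma|=gVa|Z|/v$. With the normalization (8) and Eq. (7), this is

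$$|\sigma|^2=kD\,[1+O(\epsilon)] . \tag{29}$$

This has the form of the shot noise of a force $D$ transmitted by quanta of momentum $k$.

Since now $\partial_\ell D=O(\epsilon^2)$, Eqs. (19), (27) and (28) give, with relative errors $O(\epsilon)$,

$$T_\leftarrow=kD\gamma^2=\Theta,\qquad |\alpha_0|^2=|\beta_0|^2=\frac{\Theta}{\omega_*},\qquad T_\alpha=T_\beta=\frac{\omega_*}{4}. \tag{30}$$

This establishes Eq. (2). The first relation holds on both sides of $kh=1.363$, and the others below it. As an example, for $kh=1$ ($v/c\approx0.87$) these formulas give $\Theta\approx0.83\,(a/h)^2\,c/h$, $\omega_*\approx0.41\,(a/h)\,c/h$ and $|\beta_0|^2\approx2.0\,a/h$.

### D. Comparison with earlier results and with experiments

Our results do not contradict the simulations of Ref. [7]. There the undulation had a finite length, and the modes were identified beyond its end. Here it is infinite, as the ideal equations require, and $\omega\to0$ is taken afterwards.

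Two temperatures should also be distinguished. The one defined in Ref. [7] by $|\beta_\omega|^2=1/(e^{\omega/T_\omega}-1)$ still tends to zero, because $\beta_0$ is finite. It describes the emission of the time-reversed flow. The temperature $T_\leftarrow$ describes what the actual flow emits upstream, in the channel that carries the Hawking flux when there is a black hole horizon. It can be measured classically, by sending a short wave from upstream and recording the long wave that returns.

In a flume, viscosity damps the undulation. We expect our results to apply above a frequency that decreases with the damping length, but we have not computed this crossover. We therefore make no quantitative claim about the Vancouver data, which were moreover taken well below $v/c=0.80$. A stream closer to criticality would be better suited to test Eq. (28).

## IV. Conclusion

We obtained the low-frequency scattering of water waves on a subcritical flow from the Euler equations, and found that it is governed by the wave drag. When the drag vanishes, the behavior found by Michel and Parentani holds with full dispersion, and $1/\omega_b=\partial_\ell^2D/2k$.

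When the drag does not vanish, the two outgoing short waves are replaced by modulations of the undulation. The coefficients then tend to the finite values (17), the long waves no longer saturate the unitarity relation, and $\ln R_\omega$ has zero slope at the origin. The spontaneous emission grows as $1/\omega$, with the temperatures (19). This growth is therefore not sufficient evidence of a horizon. It does not imply a Planck spectrum either, as the example of Appendix B shows.

## Appendix A: Analyticity in the frequency

Eliminating $\zeta$ from Eq. (4) gives Laplace's equation with a surface condition whose leading term is $(u^2/G)f_{xx}$. This boundary value problem is elliptic, and polynomial in $\omega$. We map the fluid to a straight strip and call its operator $L(\omega)$. We write $L_\mu$ for its action on functions with $e^{-\mu x}\phi$ in the Sobolev space $H^3$, with values in the corresponding weighted space of interior and boundary data. The operators $L^\pm$ have the limiting coefficients at $x\to\pm\infty$.

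We use two standard facts on elliptic problems with periodic or constant coefficients in a strip [17].

1. If no Floquet exponent has real part $\mu$, then $L^\pm_\mu$ is invertible.
2. Suppose this holds for both $\mu$ and $-\mu$. On data belonging to both weighted spaces, $\mathsf P_\pm=(L^\pm_\mu)^{-1}-(L^\pm_{-\mu})^{-1}$ maps onto the span $E_\pm$ of the generalized Floquet solutions whose exponents have real parts in $(-\mu,\mu)$. The dimension of $E_\pm$ is the total multiplicity of these exponents.

This multiplicity is unchanged by small perturbations, by the operator version of Rouché's theorem [18].

We take $\mu>0$ so small that $2\mu$ is below the convergence rate in (H1), and that at $\omega=0$ all exponents with real part in $[-\mu,\mu]$ are imaginary. Assumption (H2) means that $L_\mu(0)$ is invertible.

For a uniform stream, the static solutions $e^{i\kappa x}$ obey $v^2\kappa^2=g\kappa\tanh\kappa h$. The real roots are $0$, which is double, and $\pm k$, so the multiplicity is four. For an undulation it is four by (H3). Hence $\dim E_\pm(\omega)=4$ for small $\omega$. The operators $\mathsf P_\pm(\omega)$ are analytic. Applying them to four fixed data whose images are independent at $\omega=0$ gives analytic bases.

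Let $\chi$ be a smooth function equal to 1 far upstream and to 0 far downstream. For $\psi_-\in E_-(\omega)$, the data $L(\chi\psi_-)$ decay upstream faster than $e^{\mu x}$. Then

$$\psi=\chi\psi_--L_\mu(\omega)^{-1}L(\omega)(\chi\psi_-)$$

is the unique solution for which $\psi-\chi\psi_-$ lies in the weighted space.

The data $\mathcal F=L^+[(1-\chi)\psi]$ vanish far upstream and equal $(L^+-L)\psi$ far downstream. They belong to both weighted spaces, so

$$(1-\chi)\psi=\mathsf P_+\mathcal F+(L^+_{-\mu})^{-1}\mathcal F .$$

The first term lies in $E_+(\omega)$ and the second decays downstream. Every operation is analytic in $\omega$, which proves the statement of Sec. II B.

It remains to check (H2) and (H3) for weak obstacles. For the uniform stream, $L_\mu(0)$ is invertible by the first fact. A weak obstacle changes the coefficients by $O(\epsilon)$ uniformly in $x$, so (H2) persists. After rescaling the period, the multiplicity downstream remains four. By Eq. (7), $(J,B,S)$ are coordinates on the small periodic waves. The four solutions listed in (H3) are independent, so they span $E_+(0)$.

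## Appendix B: Analytical calculation for a short obstacle

For $\Delta=1-v/c\ll1$, counterpropagating waves obey the forced Korteweg–de Vries equation [19]. We write $\eta=h(1+4\Delta\,q)$, and measure $x$ in units of $1/k$ and $t$ in units of $1/(\Delta ck)$, with $k^2h^2=6\Delta$. For an obstacle much shorter than $1/k$,

$$q_t=q_x+6qq_x+q_{xxx}+P\,\delta'(x),$$

where $P>0$ is proportional to its area.

Let $\Pi(z)=z^2+2z^3$. The steady solution vanishes for $x<0$. For $x>0$ it obeys $q'^2=P^2-\Pi(q)$, with $q(0)=0$ and $q'(0^+)=-P$. For $P^2<1/27$, the equation $\Pi(e)=P^2$ has roots $e_1<e_2<0<e_3$, and $q$ oscillates between $e_2$ and $e_3$. The flow is everywhere subcritical, $1+6q>0$, when $P^2<1/54$.

Perturbations $\delta q=\varphi'(x)e^{-i\omega t}$ satisfy

$$\varphi'''+(1+6q)\varphi'+i\omega\varphi=0 . \tag{B1}$$

Its solutions are the known squared eigenfunctions [20]. With $m=-i\omega/2$, they can be written

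$$\varphi_z=(q-z)\exp\left(m\int_0^x\frac{dx}{q-z}\right). \tag{B2}$$

Indeed, inserting (B2) in (B1) leaves the exponential multiplied by $m\,[\Pi(z)-P^2-\omega^2/4]/(q-z)^2$. For $x>0$, the modes are thus labeled by the roots $z_1<z_2<z_3$ of $\Pi(z)=P^2+\omega^2/4$. These are real for $P^2+\omega^2/4<1/27$, and they lie outside the range of $q$. For $x<0$, the labels are the roots $y_1<y_2<y_3$ of $\Pi(y)=\omega^2/4$.

The norm density and current are

$$-\mathrm{Im}(\varphi^*\varphi')=\frac\omega2(q-z),\qquad -\omega|\varphi|^2-2\,\mathrm{Im}(\varphi'^*\varphi'')=-\omega z(3z+1).$$

On both sides, mode 1 moves to the left and has positive norm. Modes 2 and 3 move to the right and have positive and negative norm, respectively.

At $x=0$, the functions $\varphi$, $\varphi'$ and $\varphi''$ are continuous. The upstream mode $y$ therefore continues as $\sum_it_i\varphi_{z_i}$, with

$$\sum_it_iz_i=y,\qquad \sum_it_i=\rho,\qquad \sum_i\frac{t_i}{z_i}=\frac\rho y,\qquad \rho=\frac{i\omega}{i\omega+2P}.$$

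Using $\sum_iz_i=-1/2$ and $\sum_{i<l}z_iz_l=0$, the solution is

$$t_i(y)=\frac{y^2+\rho\,(z_i+\tfrac12)(z_i+y)}{y\,(3z_i+1)} . \tag{B3}$$

With $I(z)=|z(3z+1)|$, the ratios of currents give

$$\begin{aligned}
|\alpha_\omega|^2&=\frac{I(z_2)}{I(z_1)}\left|\frac{t_2(y_1)}{t_1(y_1)}\right|^2, &
|\beta_\omega|^2&=\frac{I(z_3)}{I(z_1)}\left|\frac{t_3(y_1)}{t_1(y_1)}\right|^2,\\
|\tilde A_\omega|^2&=\frac{I(y_1)}{I(z_1)\,|t_1(y_1)|^2}, &
n^\leftarrow_\omega&=\frac{I(y_1)}{I(y_3)}\left|\frac{t_1(y_3)}{t_1(y_1)}\right|^2 .
\end{aligned} \tag{B4}$$

Within this model, these expressions are exact in $P$ and $\omega$ over the stated range.

For $\omega\to0$ one has $z_i\to e_i$, $y_1\to-1/2$, $y_3\simeq\omega/2$ and $\rho\simeq i\omega/2P$. Hence

$$|\tilde A_0|^2=3+\frac1{e_1},\qquad |\beta_0|^2=\frac{e_3\,(3e_1+1)}{e_1\,(3e_3+1)},\qquad T_\leftarrow=\frac{P^2}{2e_1^2}=e_1+\frac12 . \tag{B5}$$

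When $P$ and $\omega$ are both small, with any ratio, one has $z_{2,3}\simeq\mp\sqrt{P^2+\omega^2/4}$, and Eq. (B4) reduces to

$$|\alpha_\omega|^2\simeq|\beta_\omega|^2\simeq\frac{2P^2}{\sqrt{\omega^2+4P^2}},\qquad n^\leftarrow_\omega\simeq\frac{2P^2}{\omega}. \tag{B6}$$

In this range $|\beta_\omega|^2$ is largest at zero frequency. The emission keeps its $1/\omega$ form for $\omega\gg T_\leftarrow$, so it is not Planckian.

To compare with the main text, note that for $\Delta\ll1$

$$a=4\Delta hP,\quad V=2\Delta c,\quad c-c_g=3\Delta c,\quad D=ga^2\Delta,\quad |\Omega''|=ch^2k,\quad s=\frac{3ca}{4h}.$$

In units of $\Delta ck$, Eqs. (2) and (24) give $\Theta=2P^2$ and $\omega_*=2P$. The limit $\omega\to0$ of Eq. (B6) thus reproduces both $T_\leftarrow=\Theta$ and $|\beta_0|^2=\Theta/\omega_*$.

Finally, at $P^2=1/27$ the undulation becomes a hydraulic fall, which is a black hole flow. The roots $z_{1,2}\simeq-1/3\pm i\omega/2$ are then complex, and the coefficient to be cancelled is that of the growing mode. With $z_1$ denoting this mode, the formula for $n_\omega^\leftarrow$ is unchanged and gives $T_\leftarrow=1/6$. For comparison, the surface gravity at the horizon $q=-1/6$ is $\sqrt{2/3}$, which gives the dispersionless Hawking value $0.13$. The temperature (B5) therefore rises continuously from zero, through the horizonless flows, to that of the black hole.
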